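\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\RR{\mathscr{R}}
\newcommand\HH{\mathscr{H}}
\newcommand\TT{\mathscr{T}}
\newcommand\calH{\mathcal{H}}
\newcommand\calO{\mathcal{O}}
\newcommand\calI{\mathcal{I}}
\newcommand\calM{\mathcal{M}}
\newcommand\calF{\mathcal{F}}
\newcommand\Sy{\mathfrak{S}}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}
\newcommand\bk{\mathbf{k}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bT{\mathbf{T}}
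\newcommand\p{\mathsf{p}}
\newcommand\eps{\epsilon}
\newcommand\la{\lambda}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\add{add}
\DeclareMathOperator\Frac{Frac}

\begin{document}

\title{A derived equivalence between the quiver Hecke algebra of type $C$ and the affine Hecke algebra of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every quiver Hecke algebra of type $C_\infty$ is derived equivalent to a graded form of a block of the affine Hecke algebra of type $B$.
The equivalence is given by an explicit tilting bimodule, and in general there is no graded Morita equivalence.
\end{abstract}

\section{Introduction}

Khovanov and Lauda~\cite{kl09,kl11} and Rouquier~\cite{rou08} attached to each symmetrisable Cartan matrix a family of graded algebras $\RR_\beta$, the \emph{quiver Hecke algebras}.
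Their projective modules categorify half of the quantum group, and those of the cyclotomic quotients $\RR^\Lambda_\beta$ categorify its integrable highest weight modules~\cite{kk12}.
In type $A$ they are graded forms of blocks of affine and cyclotomic Hecke algebras~\cite{bk09,rou08}, and much of their theory rests on this fact.

In type $C$ a parallel theory has been built without such an identification.
It includes Specht modules and cellular bases~\cite{aps,em24}, Speyer's semisimplicity criterion~\cite{spe18}, and the representation type of the cyclotomic quotients~\cite{ahsw}.
Two comparisons with other algebras are closest to ours.
Kang, Kashiwara and Tsuchioka~\cite{kkt} related type $C$ to affine Hecke--Clifford superalgebras.
Bowman, Muth, Speyer and Sutton~\cite{bmss} showed that the level one quotients in type $C_\infty$ are Morita equivalent to level two quotients in type $A_\infty$.

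It is natural to ask whether some Iwahori--Hecke algebra governs the whole of $\RR_\beta$ in type $C$.
There is reason to doubt it.
Complex affine Hecke algebras are controlled by intersection cohomology, whereas canonical bases in type $C$ are not positive and do not describe the projective modules (see Tsuchioka's examples in~\cite{bd}).
We show that the answer is nevertheless yes, once we pass to derived categories.

Let $\beta=\sum_{i\geq0}b_i\alpha_i$ have height $n$ in type $C_\infty$, where $\alpha_0$ is the long simple root.
This covers all finite types $C_r$.
Let $\calH_n$ be the affine Hecke algebra of type $B_n$ with parameter $q$, and let $\chi_\beta$ be the central character given by a point with $b_i$ coordinates equal to $q^i$.
Write $\calH_n\text{-mod}_\beta$ for the category of finite-dimensional modules with generalised central character $\chi_\beta$.
Write $\RR_\beta\text{-mod}_0$ for the category of finite-dimensional modules which factor through some cyclotomic quotient, of any level.
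The remaining notation is explained in Section~\ref{sec:background}.

\begin{thm}[Main Theorem]\label{main}
Let $\F$ be a field of characteristic not $2$, and let $q\in\F^\times$ have infinite order.
\begin{enumerate}
\item There is a graded algebra $\HH_\beta$, whose completion is the completion of $\calH_n$ at $\chi_\beta$, and a graded $(\RR_\beta,\HH_\beta)$-bimodule $\TT_\beta$, such that
\[
\TT_\beta\otimes^{\mathbf L}_{\HH_\beta}-\;:\;D^b(\HH_\beta\textup{-gmod})\longrightarrow D^b(\RR_\beta\textup{-gmod})
\]
is an equivalence.
The projective dimension of $\TT_\beta$ over $\RR_\beta$ is at most $b_0(b_0-1)$.
\item There is an equivalence $D^b(\calH_n\textup{-mod}_\beta)\simeq D^b(\RR_\beta\textup{-mod}_0)$.
\item The finite-dimensional algebras $\calH_n/(\ker\chi_\beta)$ and $\RR_\beta/(Z_+)$ are derived equivalent, where $Z_+$ is the positive degree part of the centre of $\RR_\beta$.
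\end{enumerate}
\end{thm}

Already for $\beta=2\alpha_0+2\alpha_1$ the algebras $\RR_\beta$ and $\HH_\beta$ are not graded Morita equivalent (Proposition~\ref{sharp}).

The theorem has consequences in both directions.
Over $\C$, the algebra $\calH_n/(\ker\chi_\beta)$ is Morita equivalent to the Ext algebra of a sum of intersection cohomology complexes~\cite[\S8.1, \S8.6]{cg}.
So $\RR_\beta/(Z_+)$ is derived equivalent to a non-negatively graded algebra with semisimple degree zero part, despite the failure of positivity in type $C$.
Conversely, if $\F=\C$ and $q$ is a prime power, then $\calH_n$ is the Iwahori--Hecke algebra of the split $p$-adic group $SO_{2n+1}$, and the $\chi_\beta$ are its central characters with integral exponents.
Transporting the induction product of~\cite{kl11} makes $\bigoplus_\beta K^b(\HH_\beta\text{-gproj})$ a monoidal category which categorifies the negative half of quantum $\mathfrak{sp}_\infty$.

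We do not claim an equivalence for individual cyclotomic quotients, and the theorem does not compute their decomposition numbers.
Nor do we treat affine type $C$.

Our proof is modelled on the Matsuki correspondence for sheaves of Mirkovi\'c, Uzawa and Vilonen~\cite{muv}, which Ionov and Yun~\cite{iy} interpreted as a Ringel duality.
The relevant subgroups of $GL_{2m}(\C)$ are $GL_m(\mathbb H)$ and $Sp_{2m}(\C)$, with $m=b_0$, although neither appears in the argument.
We obtain both $\RR_\beta$ and $\HH_\beta$ from one quiver Hecke algebra of type $A$ with $2m$ strands of colour $0$, by matching these strands in pairs.
Matching neighbours gives $\RR_\beta$, and the nested matching gives $\HH_\beta$.
A Rouquier complex~\cite{rou06} carries one matching to the other.
To control it we adapt Soergel's support filtrations~\cite{soe07}, in the spirit of Libedinsky and Williamson~\cite{lw}, to modules like those of Larson and Romanov~\cite{lr}.
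Two properties of the type $A$ algebra, Propositions~\ref{soergel} and~\ref{absorb}, then turn this complex into a tilting complex.

\section{Background}\label{sec:background}

We fix a field $\F$ of characteristic not $2$.
For graded modules, $\Hom$ is the sum of the spaces of homogeneous maps of all degrees, and $M\langle d\rangle$ is $M$ with its degrees raised by $d$.
We write $\add M$ for the direct summands of finite direct sums of shifts of $M$.
The categories gmod and gproj consist of finitely generated graded modules and of the projective ones among them.

\subsection{The quiver Hecke algebras}

Let $I=\Z_{\geq0}$.
Fix $\beta=\sum_{i\in I}b_i\alpha_i$ of height $n\geq1$, and set $m=b_0$.
Let $I^\beta$ be the set of words containing each letter $i$ exactly $b_i$ times.
Let $J$ be the set of words containing $0$ exactly $2m$ times and each $i\geq1$ exactly $b_i$ times.

We use two quiver Hecke algebras.
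The first is $\RR_\beta$, of type $C_\infty$, with idempotents $e(\bi)$ for $\bi\in I^\beta$.
The second, $\RR^A$, belongs to the simply laced diagram $0-1-2-\cdots$ and has idempotents $e(\bj)$ for $\bj\in J$.
Each is generated by its idempotents, dots $x_r$ and crossings $\psi_r$.
We describe them through their polynomial representations.

Let $S'=\F[x_{i,a}\mid i\geq1,\ 1\leq a\leq b_i]$ and $W'=\prod_{i\geq1}\Sy_{b_i}$.
Put $R=\F[y_1,\dots,y_{2m}]$ and
\begin{align*}
S^C&=\F[u_1,\dots,u_m]\otimes S', & W^C&=\Sy_m\times W', & Z&=(S^C)^{W^C},\\
S^A&=R\otimes S', & W^A&=\Sy_{2m}\times W', & Z^A&=(S^A)^{W^A}.
\end{align*}
The $u_a$ have degree $4$, and all other variables have degree $2$.
In a word, the $a$th occurrence of $i\geq1$ \emph{carries} the variable $x_{i,a}$.
The $a$th occurrence of $0$ carries $u_a$ in type $C$ and $y_a$ in type $A$.

Suppose that a letter $i$ carries $p$ and a letter $i+1$ carries $p'$.
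Their \emph{edge factor} is $(p')^2-p$ if $i=0$ and we are in type $C$, and $p'-p$ otherwise.
For a word $\bi$, let $\eps_\bi$ be the product of the edge factors of all such pairs in which the letter $i$ lies to the left of the letter $i+1$.

With $S=S^C$ or $S^A$, the corresponding algebra acts faithfully on $\bigoplus_\bi Se(\bi)$ as follows~\cite{kl09,kl11,rou08}.
The idempotents are the projections, and $x_r$ multiplies by the variable carried by position $r$.
The map $\psi_r:Se(\bi)\to Se(s_r\bi)$ is
\begin{enumerate}
\item the Demazure operator in the variables of positions $r$ and $r+1$, if $i_r=i_{r+1}$;
\item multiplication by the edge factor of these positions, if $i_r=i_{r+1}+1$;
\item the identity, otherwise.
\end{enumerate}
The usual grading is obtained by placing $1\cdot e(\bi)$ in degree $-\frac12\deg\eps_\bi$.
The conventions of~\cite{spe18} differ from these by the signs of some generators.
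The centres of the two algebras are $Z$ and $Z^A$.
The category $\RR_\beta\text{-mod}_0$ consists of the finite-dimensional modules on which $Z_+$ acts nilpotently.

We need two consequences of the categorification theorem of~\cite{kl09,kl11}.
First, the number of indecomposable graded projective modules up to shift is the number of Kostant partitions of the weight, and each is self-dual up to shift.
Second, let $\mathfrak n$ be the nilpotent Lie algebra over $\mathbb Q$ with Chevalley generators $f_i$.
For each graded simple module $M$, the rule $f_{i_1}\cdots f_{i_k}\mapsto\dim e(i_1,\dots,i_k)M$ defines a linear form on the corresponding weight space of $U(\mathfrak n)$.

\subsection{The affine Hecke algebra}

Let $\calO=\F[X_1^{\pm1},\dots,X_n^{\pm1}]$ and put $X_{-r}=X_r^{-1}$.
The group $W_n$ of signed permutations acts on $\calO$.
We use the root datum of $Sp_{2n}$.
Its positive roots are the monomials $X^\alpha=X_{r'}/X_r$ with $r<r'$ in $\{\pm1,\dots,\pm n\}$, where $(r,r')$ and $(-r',-r)$ give the same root.
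For a simple reflection $s$ with root $\alpha$, put $\partial_s=(1-X^{-\alpha})^{-1}(1-s)$.

Let $q\in\F^\times$ have infinite order.
The \emph{affine Hecke algebra} $\calH_n$ is generated by $\calO$ and elements $T_s$, subject to the braid relations and
\[
(T_s-q)(T_s+1)=0,\qquad T_sf-s(f)T_s=(q-1)\partial_s(f)\quad(f\in\calO).
\]
It is free over its centre $\calO^{W_n}$, and it acts faithfully on $\calO$ with
\begin{equation}\label{eq:T}
T_s-q=-(1-qX^{-\alpha})\partial_s;
\end{equation}
see~\cite{lus89,ste75}.
Let $\Omega=\{\la\in\Z^n\mid\alpha_{|\la_1|}+\dots+\alpha_{|\la_n|}=\beta\}$.
The points $(q^{\la_1},\dots,q^{\la_n})$ with $\la\in\Omega$ are distinct and form one $W_n$-orbit.
Evaluation on this orbit is the central character $\chi_\beta$.

For $\la\in\Omega$ put $\la_{-r}=-\la_r$, and let $\bj(\la)\in J$ be the word obtained from
\[
(\la_{-n},\dots,\la_{-1},\la_1,\dots,\la_n)
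\]
by deleting the negative entries.
Every $\bj\in J$ arises in this way.
Indeed, write $\bj=\bj_1\bj_2$ with $m$ zeros in each part, and merge $\bj_2$ with the negative of the reverse of $\bj_1$, identifying their zeros in order.

\subsection{Demazure operators and Soergel bimodules}

Let $(S,W)$ be either $(\calO,W_n)$, or a polynomial ring with the standard action of a product of Weyl groups of types $A$ and $B$.
Then $S$ is free of finite rank over $S^W$, and the Demazure operators $\partial_w$ satisfy
\begin{equation}\label{eq:nil}
\End_{S^W}(S)=\bigoplus_{w\in W}S\partial_w,\qquad
\partial_wf\in w(f)\partial_w+\sum_{w'<w}S\partial_{w'}\quad(f\in S);
\end{equation}
see~\cite{dem73,ste75,kk90}.

For a simple reflection $s\in\Sy_{2m}$ put $B_s=R\otimes_{R^s}R$.
A \emph{Bott--Samelson bimodule} is a tensor product of these.
A \emph{Soergel bimodule} is a direct summand of a finite direct sum of shifts of Bott--Samelson bimodules.
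We abbreviate $N\otimes_RB$ to $NB$.
The functor $N\mapsto NB_s$ is exact, and is self-adjoint up to shift.
The \emph{Rouquier complex} $F_s=[B_s\to R]$, given by multiplication and placed in cohomological degrees $0$ and $1$, is invertible in the bounded homotopy category of Soergel bimodules~\cite{rou06}.
The following fact is well known.

\begin{lem}\label{longest}
If $\p$ is a standard parabolic subgroup of $\Sy_{2m}$, then $R\otimes_{R^\p}R$ is a Soergel bimodule.
\end{lem}

\begin{proof}
Let $w=s_{a_1}\cdots s_{a_k}$ be a reduced expression of the longest element of $\p$, and let $B=R\otimes_{R^{s_{a_1}}}\cdots\otimes_{R^{s_{a_k}}}R$.
Define $\phi:B\to R$ by
\[
\phi(f_0\otimes\dots\otimes f_k)=f_0\,\partial_{s_{a_1}}(f_1\,\partial_{s_{a_2}}(\cdots\partial_{s_{a_k}}(f_k))).
\]
Consider the bimodule maps $R\otimes_{R^\p}R\to B\to\End_{R^\p}(R)$ given by $f\otimes g\mapsto f\otimes1\otimes\dots\otimes1\otimes g$ and $b\mapsto(g\mapsto\phi(bg))$.
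Their composite is $f\otimes g\mapsto f\partial_wg$.
This is bijective, since $\partial_w$ is a Frobenius form for $R$ over $R^\p$~\cite{dem73}.
\end{proof}

\section{Derived equivalence of $\RR_\beta$ and $\HH_\beta$}

Let $\calI$ be the set of fixed-point-free involutions in $\Sy_{2m}$, which we think of as perfect matchings.
For $z\in\calI$ put
\[
R_z=R/(y_a+y_{z(a)}\mid1\leq a\leq2m),\qquad h(z)=\tfrac12(\ell(z)-m).
\]
The height $h$ attains its minimum $0$ only at $z_-=(1\;2)(3\;4)\cdots$.
It attains its maximum $d=m(m-1)$ only at the longest element $z_+$.

\subsection{The two algebras as endomorphism algebras}

We first realise our algebras inside a single additive category.

\begin{lem}\label{leading}
Let $(S,W)$ be as in \eqref{eq:nil}, let $\eps,\eps'\in S$ be non-zero, and put $c_w=\eps'/\gcd(\eps',w(\eps))$.
Suppose that for each $w\in W$ we have an operator
\[
D_w\in\pm c_w\partial_w+\sum_{w'<w}S\partial_{w'}\qquad\text{with}\qquad D_w(\eps S)\subseteq\eps'S.
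\]
Let $M$ be an $S$-module on which $\eps'$ acts injectively, and in which $w(\eps)f\in\eps'M$ implies $f\in c_wM$; for example $M=S$.
Then the $S^W$-linear maps $D:S\to M$ with $D(\eps S)\subseteq\eps'M$ are the sums $\sum_wf_wD_w$ with $f_w\in M$, and the $f_w$ are unique.
\end{lem}

\begin{proof}
By \eqref{eq:nil} and freeness, $\Hom_{S^W}(S,M)=\bigoplus_wM\partial_w$, and likewise for $\eps'M$.
Let $D=\sum g_w\partial_w$ map $\eps S$ into $\eps'M$, and take $w$ of maximal length with $g_w\neq0$.
The coefficient of $\partial_w$ in $D\circ\eps$ is $w(\eps)g_w$, and it lies in $\eps'M$.
So $g_w\in c_wM$, and we can remove this term by subtracting some $f_wD_w$.
Induction gives the required expression.
It is unique because each $c_w$ acts injectively on $M$.
\end{proof}

Part (ii) of the next result is a variant of the description of affine Hecke algebras due to Ginzburg, Kapranov and Vasserot~\cite{gkv}.

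\begin{prop}\label{operators}
\leavevmode
\begin{enumerate}
\item For $\bi,\bk\in I^\beta$, we have $e(\bi)\RR_\beta e(\bk)=\{D\in\End_Z(S^C)\mid D(\eps_\bk S^C)\subseteq\eps_\bi S^C\}$.
The same holds for $\RR^A$, with $J$, $Z^A$ and $S^A$.
\item If $\eps=\prod_{\alpha>0}(1-qX^{-\alpha})$, then $\calH_n=\{D\in\End_{\calO^{W_n}}(\calO)\mid D(\eps\calO)\subseteq\eps\calO\}$.
\end{enumerate}
In each case there are operators $D_w$ as in Lemma~\ref{leading}.
\end{prop}

\begin{proof}
By Lemma~\ref{leading}, it suffices to check that the generators satisfy the stated conditions, and to find the $D_w$ inside the algebra.

In (i), if $i_r=i_{r+1}$ then $\eps_\bi$ is symmetric in the variables of these two positions.
If $i_r=i_{r+1}+1$ then $\eps_{s_r\bi}$ is $\eps_\bi$ times their edge factor.
In the other cases $\eps_{s_r\bi}$ divides $\eps_\bi$.
So the generators satisfy the conditions.
An element $w$ of $W^C$ or $W^A$ determines a colour-preserving bijection from the positions of $\bk$ to those of $\bi$.
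Let $D_w$ be the product of the $\psi_r$ along a reduced expression of this bijection.
Up to sign, its leading coefficient is the product of the edge factors of those pairs of strands whose colours are in the order $(i+1,i)$ in $\bk$ and $(i,i+1)$ in $\bi$.
These are the factors of $\eps_\bi$ which do not divide $w(\eps_\bk)$.

In (ii), if $s$ has root $\alpha$ then $\eps/(1-qX^{-\alpha})$ is $s$-invariant, so $T_s-q$ preserves $\eps\calO$ by~\eqref{eq:T}.
Let $D_w$ be the product of the $T_s-q$ along a reduced expression of $w$.
Up to sign, its leading coefficient is the product of the $1-qX^{-\alpha}$ with $\alpha>0$ and $w^{-1}\alpha<0$.
This is $c_w$, because $q^2\neq1$ makes the factors belonging to distinct roots coprime.
\end{proof}

A \emph{pair} $(L,L')$ is a graded $Z^A$-module $L$ with a graded submodule $L'$.
Morphisms of pairs are the $Z^A$-linear maps which respect the submodules.
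For $\bj\in J$, we define an additive functor from graded $R$-modules to pairs by
\[
\Pi_\bj(N)=\bigl(N\otimes S',\ \eps_\bj(N\otimes S')\bigr).
\]

Write $R_{z_-}=\F[t_1,\dots,t_m]$ with $t_a=y_{2a-1}=-y_{2a}$, and set $u_a=t_a^2$.
This embeds $S^C$ in $R_{z_-}\otimes S'$ and gives a surjection $Z^A\to Z$.
For every $z\in\calI$, the action of $Z^A$ on $R_z\otimes S'$ factors through this surjection.
For $\bi\in I^\beta$ let $P_\bi$ be the pair $(S^C,\eps_\bi S^C)\langle-\frac12\deg\eps_\bi\rangle$, and let $\tilde\bi\in J$ be obtained by doubling each zero of $\bi$.
Since $(x-t_a)(x+t_a)=x^2-u_a$, the image of $\eps_{\tilde\bi}$ is $\eps_\bi$.
Hence
\begin{equation}\label{eq:double}
\Pi_{\tilde\bi}(R_{z_-})\text{ is a direct sum of $2^m$ shifts of }P_\bi.
\end{equation}

\begin{defn}
Put $\bP=\bigoplus_{\bi\in I^\beta}P_\bi$ and $\bQ=\bigoplus_{\la\in\Omega}\Pi_{\bj(\la)}(R_{z_+})$.
By Proposition~\ref{operators}, $\End(\bP)=\RR_\beta$.
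We define
\[
\HH_\beta=\End(\bQ),\qquad\TT_\beta=\Hom(\bQ,\bP).
\]
\end{defn}

The algebra $\HH_\beta$ is a version of the orientifold quiver Hecke algebras of~\cite{vv11b,pw,ap}, where results of the following kind are proved.
We include a proof adapted to our definition.

\begin{prop}\label{completion}
The completion of $\HH_\beta$ at $Z_+$ is isomorphic to the completion of $\calH_n$ at $\chi_\beta$, by an isomorphism identifying the completions of $Z$ and $\calO^{W_n}$.
In particular, $\HH_\beta$ is free over $Z$.
\end{prop}

\begin{proof}
The completion of $\calO$ at $\chi_\beta$ is the product of its completed local rings $\widehat\calO_\la$ for $\la\in\Omega$.
In $\widehat\calO_\la$ put $\xi_r=(X_r-q^{\la_r})/(X_r+q^{\la_r})$.
Then $\widehat\calO_\la=\F[[\xi_1,\dots,\xi_n]]$ and $\xi_{-r}=-\xi_r$.
If $\la_r\geq0$, identify $\xi_r$ with the variable carried by the corresponding letter of $\bj(\la)$.
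The $a$th and $(2m+1-a)$th zeros come from opposite indices.
So this identifies $\widehat\calO_\la$ with the completion of $R_{z_+}\otimes S'$.

The completion of $\calO^{W_n}$ maps isomorphically onto the invariants in $\widehat\calO_\la$ of the stabiliser of $\la$.
This stabiliser permutes the variables of each positive colour, and acts by signed permutations on $R_{z_+}$.
Its invariants are therefore $\widehat Z$.
The identifications for $\la$ and $w\la$ differ by $w$ and an element of the stabiliser, so the resulting isomorphism with $\widehat Z$ is independent of $\la$.

For $r<r'$, the factor $1-qX_r/X_{r'}$ of $\eps$ is a unit in $\widehat\calO_\la$ unless $\la_{r'}=\la_r+1$.
In that case it equals
\[
\frac{2(\xi_{r'}-\xi_r)}{(1-\xi_r)(1+\xi_{r'})},
\]
and exactly one of the labels $(r,r')$ and $(-r',-r)$ of this root has both of its entries of $\la$ non-negative.
So $\eps$ is a unit times $\eps_{\bj(\la)}$.
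Thus $(\calO,\eps\calO)$ and $\bQ$ have isomorphic completions.
The endomorphisms of a finitely generated pair $(L,L')$ form the kernel of $\End(L)\to\Hom(L',L/L')$, and this kernel commutes with completion.
Now apply Proposition~\ref{operators}(ii).
\end{proof}

\subsection{Modules attached to matchings}

Next we compare $R_{z_-}$ with $R_{z_+}$.
The combinatorial input is that $\calI$ is quasiparabolic in the sense of Rains and Vazirani~\cite{rv}.

\begin{lem}\label{qp}
Let $z\in\calI$, let $\tau$ be a transposition with $z'=\tau z\tau\neq z$, and let $s$ be a simple reflection.
\begin{enumerate}
\item We have $h(z')\neq h(z)$.
\item If $h(z')>h(z)$ and $z'\neq szs$, then $h(sz's)>h(szs)$.
\item If $z\neq z_+$, then $h(s'zs')=h(z)+1$ for some simple reflection $s'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau=(a\;b)$ with $a<b$.
As $z'\neq z$, neither $z(a)$ nor $z(b)$ lies in $\{a,b\}$.
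If $z(a)<z(b)$ then $z<z\tau<\tau z\tau$ in the Bruhat order, and otherwise both inequalities are reversed.
This proves (i), and (iii) follows by choosing $a$ with $z(a)<z(a+1)$.
Conjugating by $s$ preserves the inequalities $a<b$ and $z(a)<z(b)$ unless $s=\tau$ or $s=z\tau z$.
In both of these cases $szs=z'$, which proves (ii).
\end{proof}

Let $Z_0$ and $\bar R$ be the quotients of $R^{\Sy_{2m}}$ and $R$ by the odd elementary symmetric polynomials.
Each $R_z$ is a quotient of $\bar R$ and is free of rank $2^mm!$ over $Z_0$.
Their defining ideals are distinct, so a comparison of ranks gives $\bar R\otimes_{Z_0}\Frac Z_0=\prod_{z\in\calI}\Frac R_z$.
Let $Y$ be an $\bar R$-module which is torsion-free over $Z_0$.
For $U\subseteq\calI$, let $\Gamma_UY$ consist of the elements of $Y$ whose components outside $U$ vanish after tensoring with $\Frac Z_0$.
We make two observations.
\begin{enumerate}[label=(E\arabic*)]
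\item\label{e1} An $\bar R$-module filtered by shifts of a single $R_z$ is a free $R_z$-module.
Indeed it is torsion-free over $Z_0$, so it is killed by the defining ideal of $R_z$.
\item\label{e2} If $z'\neq z$ is not of the form $\tau z\tau$, then $\Ext^1_R(R_z,R_{z'})=0$.
Indeed the intersection of the two $m$-dimensional subspaces has dimension equal to the number of cycles in the union of the matchings, which is at most $m-2$.
So the annihilator of $R_z$ contains an $R_{z'}$-regular sequence of length two.
\end{enumerate}

\begin{defn}
A graded $\bar R$-module $Y$ is \emph{flagged} if it has a filtration $0=Y_0\subset\dots\subset Y_r=Y$ in which $Y_p/Y_{p-1}$ is a shift of some $R_{z_p}$, with $h(z_1)\geq\dots\geq h(z_r)$.
We then put $\gr_kY=\Gamma_{h\geq k}Y/\Gamma_{h>k}Y$.
A bounded complex $A$ of flagged modules is \emph{flag-acyclic} if every $\gr_kA$ is acyclic.
\end{defn}

By \ref{e1}, \ref{e2} and Lemma~\ref{qp}(i), $\gr_kY$ is a direct sum of shifts of modules $R_z$ with $h(z)=k$.

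Suppose that $s=(a\;a+1)$ and $szs\neq z$.
Then $R^s\to R_z$ is onto, because $y_a=-y_{z(a)}$ in $R_z$.
Moreover $R_zB_s=R_z[X]/((X-y_a)(X-y_{a+1}))$ with $X=1\otimes y_a$.
So multiplication gives an exact sequence
\begin{equation}\label{eq:ses}
0\to R_{szs}\langle2\rangle\to R_zB_s\to R_z\to0.
\end{equation}
If instead $szs=z$, then the defining ideal of $R_z$ is generated inside $R^s$, and
\begin{equation}\label{eq:fixed}
R_zB_s\cong R_z\oplus R_z\langle2\rangle.
\end{equation}

\begin{lem}\label{preserve}
The functor $Y\mapsto YB_s$ preserves flagged modules and flag-acyclic complexes.
\end{lem}

\begin{proof}
Put $U_k=\{z\mid\min(h(z),h(szs))\geq k\}$, so that $\{h>k\}\subseteq U_k\subseteq\{h\geq k\}$.
For flagged $Y$ let $Y_{[k]}=\Gamma_{U_k}Y/\Gamma_{U_{k+1}}Y$.
It has a submodule which is the part of $\gr_{k+1}Y$ belonging to those $z'$ with $h(sz's)=k$.
The quotient is the part of $\gr_kY$ belonging to those $z$ with $h(szs)\geq k$.
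By Lemma~\ref{qp}(ii) and \ref{e2}, such $R_z$ and $R_{z'}$ have no extensions unless $z'=szs$.
Hence $Y_{[k]}=\bigoplus_OY_O$, naturally in $Y$, where $O=\{z,szs\}$ runs over the orbits with $k=h(z)\leq h(szs)$.

The maps from $R^s$ to $R_z$ and to $R_{szs}$ have the same kernel, and this kernel kills $Y_O$ by torsion-freeness.
Let $E_O$ be the corresponding quotient of $R^s$.
Both $R_z$ and $R_{szs}$ are free over $E_O$, and hence so is $Y_O$.
Thus $Y_OB_s$ is a direct sum of shifts of $E_O\otimes_{R^s}R$.
This module is $R_z$ if $szs=z$, and is the middle term of \eqref{eq:ses} otherwise.
So $Y_{[k]}B_s$ is flagged, with heights $k+1$ and $k$ only.
These modules filter $YB_s$, with the larger $k$ lower in the filtration, so $YB_s$ is flagged.
Since $U_k$ is $s$-stable, we also have $(YB_s)_{[k]}=Y_{[k]}B_s$.

Now let $A$ be flag-acyclic.
Each $A_O$ is a bounded acyclic complex of free $E_O$-modules, so it is contractible over $R^s$.
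Hence each $(AB_s)_{[k]}$ is contractible, and so are its parts of heights $k+1$ and $k$.
The complex $\gr_k(AB_s)$ is an extension of the height $k$ parts of $(AB_s)_{[k-1]}$ and $(AB_s)_{[k]}$, so it is acyclic.
\end{proof}

Let $\calM_\pm$ be the class of direct summands of the modules $R_{z_\pm}B$, where $B$ is a Soergel bimodule.

\begin{lem}\label{acyclic}
Let $A$ be flag-acyclic.
Then $\Hom_R(N,A)$ is acyclic for $N\in\calM_+$, and $\Hom_R(A,N)$ is acyclic for $N\in\calM_-$.
\end{lem}

\begin{proof}
By adjunction and Lemma~\ref{preserve}, we may take $N=R_{z_\pm}$.
We have $\Hom_R(R_{z_+},A)=\gr_dA$, which is acyclic.
We also have $\Hom_R(A,R_{z_-})=\Hom_R(\gr_0A,R_{z_-})$.
Here $\gr_0A$ is a bounded acyclic complex of free $R_{z_-}$-modules, so it is contractible.
\end{proof}

\begin{lem}\label{complex}
There are a product $F$ of $d$ Rouquier complexes and a map
\[
\iota:R_{z_+}\longrightarrow C:=R_{z_-}F\langle-2d\rangle
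\]
whose cone is flag-acyclic.
\end{lem}

\begin{proof}
By Lemma~\ref{qp}(iii), we can pass from $z_-$ to $z_+$ by $d$ conjugations by simple reflections, each raising the height.
Suppose that $R_z\to C'$ has flag-acyclic cone, and that $h(szs)>h(z)$.
Then both maps in $R_{szs}\langle2\rangle\to R_zF_s\to C'F_s$ are quasi-isomorphisms on every $\gr_k$, by \eqref{eq:ses} and Lemma~\ref{preserve}.
The result follows by induction.
\end{proof}

The same lemmas give a criterion for recognising Soergel bimodules.

\begin{cor}\label{split}
Let $B$ be a graded $R$-bimodule on which the two actions of $R^{\Sy_{2m}}$ agree.
If $B$ has a finite filtration whose quotients are (possibly infinite) direct sums of Soergel bimodules, then $B$ is a direct sum of Soergel bimodules.
\end{cor}

\begin{proof}
We first show that $\Ext^1_{\bar R}(N,N')=0$ for $N,N'\in\calM_+$.
By adjunction, we may assume that $N'$ is a shift of $R_{z_+}$ and that $N=R_{z_+}B'$ with $B'$ Bott--Samelson.
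Since $z_+$ has maximal height, any extension $0\to N'\to Y\to N\to0$ is a flag-acyclic complex of flagged modules.
It splits by Lemma~\ref{acyclic}.

We apply this with $4m$ variables in place of $2m$.
On an $R$-bimodule, for $a\leq2m$, let $y_a$ act as $y_a$ on the right and let $y_{4m+1-a}$ act as $-y_a$ on the left.
If the two actions of $R^{\Sy_{2m}}$ agree, then the odd elementary symmetric polynomials in all $4m$ variables act as zero.
The bimodule $R$ becomes the module attached to the longest element of $\Sy_{4m}$, so Soergel bimodules lie in the corresponding class $\calM_+$.
Hence they have no extensions among bimodules of this kind.
As they are finitely generated, the same is true of their direct sums, and the filtration splits.
\end{proof}

\subsection{The type $A$ bimodules}

For $\bj,\bk\in J$, we regard $B_{\bj\bk}=e(\bj)\RR^Ae(\bk)$ as an $R$-bimodule through the dots on the strands of colour $0$.
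These bimodules compute the morphisms between our pairs.

\begin{lem}\label{homs}
Let $N$ be a finitely generated graded $R$-module and let $N'$ be flagged.
Naturally in $N$ and $N'$,
\[
\Hom(\Pi_\bk(N),\Pi_\bj(N'))\cong\Hom_R(N,N'B_{\bj\bk}).
\]
\end{lem}

\begin{proof}
Put $M=N'\otimes S'$.
A $Z^A$-linear map $f:N\otimes S'\to M$ corresponds to the $R$-linear map $N\to\Hom_{Z^A}(S^A,M)$ which sends $\nu$ to $D_\nu:g\mapsto f(g\nu)$.
The map $f$ is a morphism of pairs exactly when every $D_\nu$ sends $\eps_\bk S^A$ into $\eps_\bj M$.

The module $M$ is filtered by polynomial rings $R_z\otimes S'$.
In each of these the edge factors are non-zero and pairwise non-proportional, since $2\neq0$ in $\F$.
So if $c$ and $c'$ are coprime products of edge factors, then $c$ acts injectively on $M$ and $c'$ acts injectively on $M/cM$.
Thus Lemma~\ref{leading} applies to $M$.
It identifies the space of allowed $D_\nu$ with $\bigoplus_wMD_w=M\otimes_{S^A}B_{\bj\bk}=N'B_{\bj\bk}$.
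\end{proof}

\begin{prop}\label{soergel}
Each $B_{\bj\bk}$ is a direct sum of Soergel bimodules.
\end{prop}

\begin{proof}
We construct a filtration as in Corollary~\ref{split}.
Take complex vector spaces $V_i$ with $\dim V_0=2m$ and $\dim V_i=b_i$ for $i\geq1$.
The group $G=\prod_iGL(V_i)$ has finitely many orbits on the space $E=\bigoplus_i\Hom(V_{i+1},V_i)$ of quiver representations.
For a representation $M$, let $\calF_\bj(M)$ be the variety of composition series $0=M^0\subset M^1\subset\cdots$ with $M^r/M^{r-1}$ supported at $j_r$.
Let $\mathcal Z\to E$ have fibres $\calF_\bj(M)\times\calF_\bk(M)$.
Up to shift, $B_{\bj\bk}$ is the equivariant Borel--Moore homology $H^G_*(\mathcal Z;\F)$, and the dots on the two sides act as the Chern classes of the composition factors of the two series.
This is the theorem of Varagnolo and Vasserot~\cite{vv11a}, proved for arbitrary $\F$ in~\cite[\S2]{mak}.

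\emph{Step 1.}
Let $P$ be a projective representation with $P_0=V_0$.
It is a chain of subspaces $P_0\supseteq P_1\supseteq\cdots$, and $\Aut P$ is the parabolic subgroup stabilising this chain.
Passing to a subrepresentation with simple quotient at $i$ means replacing $P_i$ by a hyperplane containing $P_{i+1}$.
So for any word $\ba$, the variety $\calF_\ba(P)$ is empty or a tower of projective bundles.

At each stage of the tower, the current chain and the earlier values of $P_0$ form a partial flag in $V_0$.
If this flag has type $\p$, then $R^\p$ acts on equivariant cohomology by Chern classes.
One step inserts at most one subspace into the flag and then forgets at most one.
By the projective bundle formula, an insertion applies $-\otimes_{R^\p}R^{\p'}$ with $\p'\subseteq\p$, while forgetting a subspace restricts scalars.
The final flag is complete.
By the K\"unneth formula, $H^*_{\Aut P}(\calF_\ba(P)\times\calF_\bb(P))$ is therefore zero or a bimodule
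\[
R\otimes_{R^{\p_1}}R^{\p_2}\otimes_{R^{\p_3}}\cdots\otimes_{R^{\p_r}}R .
\]
Since $R$ is free over each $R^{\p_{2k}}$, this is a direct summand of the product of the bimodules $R\otimes_{R^{\p_{2k-1}}}R$.
It is a Soergel bimodule by Lemma~\ref{longest}, and it lies in even degrees.

\emph{Step 2.}
Write an arbitrary $M$ as $\bigoplus_{c\geq0}M_c$, where $M_c$ is a sum of indecomposables with supports of the form $[c,c']$.
Then $M_c$ is projective over the subquiver on the vertices $\geq c$.
The group $\Aut M$ is the semidirect product of $L=\prod_c\Aut M_c$ with a unipotent group.

Put $P=M_0$ and $K=\bigoplus_{c>0}M_c$.
A composition series of $M$ gives chains $K^r=K\cap M^r$ and $P^r=(M^r+K)/K$.
Partition $\calF_\bj(M)$ according to the upper semicontinuous functions $\dim K^r$.
Each piece maps $L$-equivariantly to some $\calF_{\ba'}(K)\times\calF_\ba(P)$.
The fibre is the vector space of families $g_r\in\Hom(P^r,K/K^r)$ such that $g_{r-1}$ lifts the restriction of $g_r$ to $P^{r-1}$.
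Subrepresentations of $P$ are projective, so these lifts always exist.
Hence the fibre has dimension $\sum_r\dim\Hom(P^{r-1},K^r/K^{r-1})$, which depends only on dimension vectors.
The piece is therefore a vector bundle.

Repeating this with $K$, we partition $\calF_\bj(M)$ into $L$-equivariant iterated vector bundles over products $\prod_c\calF_{\ba_c}(M_c)$.
The pieces can be ordered so that their initial unions are closed.
The line bundles at the vertex $0$ are pulled back from the factor with $c=0$.

\emph{Step 3.}
Up to an even shift, the part of $\mathcal Z$ over the orbit of $M$ has equivariant homology $H^L_*(\calF_\bj(M)\times\calF_\bk(M))$.
Up to an even shift, a product of two pieces from Step 2 has equivariant homology
\[
\bigotimes_{c\geq0}H^*_{\Aut M_c}\bigl(\calF_{\ba_c}(M_c)\times\calF_{\bb_c}(M_c)\bigr),
\]
with both copies of $R$ acting on the factor $c=0$.
By Step 1, applied also to the subquivers, this lies in even degrees and is a direct sum of Soergel bimodules.
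So the long exact sequences for the pieces and for the orbits break into short exact sequences of bimodules.
They give the required filtration.
\end{proof}

The next result uses the fact that $0$ is an end vertex of a diagram of type $A$.

\begin{prop}\label{absorb}
Let $s=(a\;a+1)$, and write $\bj\in J$ as $\bj_1\,0\,\ba\,0\,\bj_2$, where the displayed zeros are the $a$th and the $(a+1)$th.
Then the functor $N\mapsto\Pi_\bj(NB_s)$ is a direct summand of a finite direct sum of shifts of functors $\Pi_{\bj_1\bb\bj_2}$, where each $\bb$ is a rearrangement of $0\,\ba\,0$ in which the two zeros are adjacent.
\end{prop}

\begin{proof}
Let $\gamma$ be the weight of $0\,\ba\,0$, and let $\RR'$ be the type $A$ quiver Hecke algebra of weight $\gamma$.
We claim that the idempotents $e(\bb)$ with adjacent zeros generate $\RR'$ as an ideal.

Work in a finite type $A$ containing the support of $\gamma$, and write $\mathfrak n=\mathfrak n'\ltimes V$.
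Here $\mathfrak n'$ is generated by the $f_i$ with $i\geq1$, and the abelian ideal $V$ is spanned by the root vectors involving $\alpha_0$.
By the PBW theorem, $U(\mathfrak n)_\gamma\subseteq U(\mathfrak n')\operatorname{Sym}^2V$.
Up to duality, $V$ is the natural module of the Levi subalgebra.
So $\operatorname{Sym}^2V$ is irreducible, and is generated by $f_0^2$ under the adjoint action of $\mathfrak n'$.
Thus $U(\mathfrak n)_\gamma\subseteq U(\mathfrak n')f_0^2U(\mathfrak n')$.
A graded simple $\RR'$-module killed by all the $e(\bb)$ would therefore define the zero linear form, which is impossible.
This proves the claim.

So $e(0\,\ba\,0)$ is a finite sum of products $g\,e(\bb)\,g'$ with $g,g'\in\RR'$ homogeneous.
Place vertical strands $\bj_1$ and $\bj_2$ on either side.
The resulting elements of $\RR^A$ commute with $Z^A$.
They also commute with $R^s$, because the symmetric polynomials in $y_a$ and $y_{a+1}$ are central in $\RR'$.
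They exhibit $(S^A,\eps_\bj S^A)$, in an $R^s$-linear way, as a direct summand of a sum of shifts of pairs $(S^A,\eps_\bk S^A)$ with $\bk=\bj_1\bb\bj_2$.

Applying $N\otimes_{R^s}-$ shows that $\Pi_\bj(NB_s)$ is naturally a direct summand of a sum of shifts of the $\Pi_\bk(NB_s)$.
For these words $\eps_\bk$ is $s$-invariant.
Since $R=R^s\oplus R^sy_a$, we have $\Pi_\bk(NB_s)\cong\Pi_\bk(N)\oplus\Pi_\bk(N)\langle2\rangle$, naturally in $N$.
\end{proof}

\begin{cor}\label{inadd}
If $N\in\calM_-$ and $\bj\in J$, then $\Pi_\bj(N)\in\add\bP$.
\end{cor}

\begin{proof}
By Proposition~\ref{absorb}, we may take $N=R_{z_-}$.
By \eqref{eq:fixed}, $N$ is a summand of $NB_s$ for $s=(2a-1\;\;2a)$.
So Proposition~\ref{absorb} lets us replace $\bj$ by words in which the zeros numbered $2a-1$ and $2a$ are adjacent, without disturbing the other such pairs.
Doing this for every $a$ leaves only words $\tilde\bi$, and we apply \eqref{eq:double}.
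\end{proof}

\subsection{The tilting bimodule}

We now apply the functors $\Pi_\bj$ to the complex $C$ of Lemma~\ref{complex}.

\begin{thm}\label{tilting}
The $\RR_\beta$-module $\TT_\beta$ has the following properties.
\begin{enumerate}
\item It has a resolution of length at most $d$ by modules in $\RR_\beta\textup{-gproj}$.
\item We have $\Ext^k_{\RR_\beta}(\TT_\beta,\TT_\beta)=0$ for $k>0$, and the right action of $\HH_\beta$ identifies $\HH_\beta$ with $\End_{\RR_\beta}(\TT_\beta)^{\mathrm{op}}$.
\item The shifts of its resolution generate $K^b(\RR_\beta\textup{-gproj})$ as a thick subcategory.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\bT=\bigoplus_{\la\in\Omega}\Pi_{\bj(\la)}(C)$.
By Corollary~\ref{inadd}, this is a complex in $\add\bP$, lying in degrees $0,\dots,d$.
Lemma~\ref{complex} gives a map $\iota:\bQ\to\bT$.
We claim that the induced maps
\begin{equation}\label{eq:qis}
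\Hom^\bullet(\bT,X)\to\Hom^\bullet(\bQ,X)\qquad\text{and}\qquad\Hom(\bQ,\bQ)\to\Hom^\bullet(\bQ,\bT)
\end{equation}
are quasi-isomorphisms, for every bounded complex $X$ in $\add\bP$.

For the first map it suffices, by \eqref{eq:double}, to take $X=\Pi_\bj(R_{z_-})$.
Let $A$ be the flag-acyclic cone of $R_{z_+}\to C$.
By Lemma~\ref{homs}, we must show that the complexes
\[
\Hom_R(A,R_{z_-}B_{\bj\bk})\qquad\text{and}\qquad\Hom_R(R_{z_+},AB_{\bj\bk})
\]
are acyclic.
Both constructions commute with direct sums in the bimodule.
So Proposition~\ref{soergel} allows us to replace $B_{\bj\bk}$ by a Bott--Samelson bimodule.
The claim then follows from Lemmas~\ref{preserve} and~\ref{acyclic}.

The functor $\Hom(-,\bP)$ is a contravariant equivalence from $\add\bP$ to $\RR_\beta\text{-gproj}$.
Taking $X=\bP$ in \eqref{eq:qis} shows that $\Hom(\bT,\bP)$ is a projective resolution of $\TT_\beta$.
This proves (i).

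Taking $X=\bT$, and using both maps in \eqref{eq:qis}, shows that $\Hom^\bullet(\bT,\bT)$ has cohomology only in degree $0$, where it is $\End(\bQ)=\HH_\beta$.
A chain map $f$ corresponds to $g\in\HH_\beta$ when $f\iota=\iota g$.
This correspondence is multiplicative, and $f$ and $g$ induce the same endomorphism of $\TT_\beta$.
This proves (ii).

Let $\mathcal K$ be the thick subcategory of $K^b(\add\bP)$ generated by the shifts of $\bT$.
It contains $\Pi_\bj(C)$ for all $\bj\in J$, since every $\bj$ is some $\bj(\la)$.
The decompositions in Proposition~\ref{absorb} are natural, so $\mathcal K$ contains $\Pi_\bj(CB)$ for every Soergel bimodule $B$.
Taking cones, it contains $\Pi_\bj(CF')$ for every bounded complex $F'$ of Soergel bimodules.
If $F'$ is inverse to $F$, then $CF'$ is homotopy equivalent to a shift of $R_{z_-}$.
So $\mathcal K$ contains every $\Pi_\bj(R_{z_-})$, and hence contains $\bP$ by \eqref{eq:double}.
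This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Rickard's theorem~\cite{ric89,ric91}: a perfect complex which generates all perfect complexes, and has no self-extensions in non-zero degrees, induces a derived equivalence with its endomorphism algebra.
For Noetherian algebras this restricts to the bounded derived categories of finitely generated modules, and the same holds for graded modules.
So (i) follows from Theorem~\ref{tilting} and Proposition~\ref{completion}.

The conclusions of Theorem~\ref{tilting} survive the flat base change from $Z$ to $\widehat Z$.
Hence the completions of $\RR_\beta$ and $\calH_n$ are derived equivalent.
A bounded complex $X$ has finite-dimensional cohomology exactly when $\bigoplus_k\Hom(Y,X[k])$ is finite-dimensional for every perfect $Y$, so the equivalence preserves such complexes.
By the Artin--Rees lemma, they form the bounded derived category of finite-dimensional modules over the completed algebra.
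This proves (ii).

Finally, $\Hom^\bullet(\bT,\bT)$ is a bounded complex of free $Z$-modules whose only cohomology, $\HH_\beta$, is also free.
Its cohomology therefore commutes with $-\otimes_ZZ/Z_+$.
So $\Hom(\bT,\bP)\otimes_ZZ/Z_+$ is a tilting complex over $\RR_\beta/(Z_+)$, and the opposite of its endomorphism algebra is $\HH_\beta/(Z_+)\cong\calH_n/(\ker\chi_\beta)$.
This proves (iii).
\end{proof}

If $b_0\leq1$ then $d=0$, and we obtain a Morita equivalence.
We finish by showing that this fails for $b_0=2$.

\begin{prop}\label{sharp}
If $\beta=2\alpha_0+2\alpha_1$, then $\RR_\beta$ and $\HH_\beta$ are not graded Morita equivalent.
\end{prop}

\begin{proof}
For a pair $X$, let $\eta(X)$ be the Hilbert series of $\End(X)$ in a variable $v$, divided by that of $Z$.
We compute these series from the bases $D_w$ of Lemma~\ref{leading}.
For $X=(L,L')\in\add\bP$, the value of $\eta(X)$ at $v=1$ is the square of the rank of $L$ over $Z$.

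Take $P_\bi$ for $\bi=1100$, $0011$, $1001$ and $0110$, and pass to invariants under the transpositions of adjacent equal letters.
We obtain four non-isomorphic summands $X_1,\dots,X_4$ of $\bP$, of ranks $1,1,2,2$, with
\[
\eta(X_1)=\eta(X_2)=1,\qquad\eta(X_3)=(1+v^2)(1+v^6),\qquad\eta(X_4)=(1+v^4)^2.
\]
They are indecomposable.
As $\beta$ has four Kostant partitions, they are the only indecomposable objects of $\add\bP$ up to shift.

Next, $\Pi_{001100}(R_{z_+})=(S,p(y_1)p(y_2)S)$, where $S=\F[y_1,y_2]\otimes S'$ and $p(y)=(x_{1,1}-y)(x_{1,2}-y)$.
The ring $Z$ is the ring of invariants in $S$ of a Weyl group of type $B_2\times A_1$.
Operators $D_w$ are given by reduced products of the Demazure operators of the two transpositions and of $p(y_2)\partial$, where $\partial$ belongs to $y_2\mapsto-y_2$.
Passing to invariants under the two transpositions gives a summand $Y$ of $\bQ$ with
\[
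\eta(Y)=(1+v^2+v^4+v^6)(1+v^{4-2}+v^{4-4}+v^{8-6})=2+4v^2+4v^4+4v^6+2v^8.
\]

A graded Morita equivalence would give $X\in\add\bP$ with $\eta(X)=\eta(Y)$.
Then $X$ has rank $4$, and $\End(X)$ is non-negatively graded with two-dimensional degree zero part.
So $X$ is the sum of a shift of $X_3$ and a shift of $X_4$.
By self-duality, $\Hom(X_3,X_4)$ and $\Hom(X_4,X_3)$ have the same Hilbert series up to a power of $v$.
It follows that
\[
\eta(Y)-\eta(X_3)-\eta(X_4)=3v^2+2v^4+3v^6
\]
is divisible in $\Z[v^{\pm1}]$ by $1+v^k$ for some $k\geq0$.
This is false.
\end{proof}

\end{document}
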